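\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{invariant}{Invariant}
\newcommand{\Oh}{\mathcal{O}}
\title{Finding perfect matchings in $r$-graphs in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-graph is an $r$-regular multigraph in which at least $r$ edges leave every odd set of vertices. Every $r$-graph has a perfect matching. For $r=3$ this is Petersen's theorem, and Gawrychowski and Wasylkiewicz showed how to find the matching in $\Oh(n\log n)$ time. For $r\ge4$, the best known bounds were those for arbitrary sparse graphs: $\Oh(n^{1.5})$ deterministically and, since 2026, $n^{1+o(1)}$ with randomization. We give a deterministic algorithm that works in $\Oh(n\log^2 n)$ time for every fixed $r$, and in $\Oh(n\log n)$ time if $r$ is a power of two. More generally, it rounds any point of Edmonds' matching polytope with bounded denominators to a matching that is at least as large. The algorithm extends Euler partitions from bipartite to general graphs, and it needs no dynamic connectivity structure.
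\end{abstract}

\section{Introduction}

For over four decades, the fastest way to find a maximum matching in a sparse graph was the $\Oh(m\sqrt n)$ time algorithm of Micali and Vazirani~\cite{MV}. A recent preprint of OpenAI~\cite{OpenAI} gives a randomized $(n+m)^{1+o(1)}$ time algorithm, and Li, Li and Zhang~\cite{LLZ} obtain $n^{2+o(1)}$ for dense graphs. Bounds of the form $m\log^{\Oh(1)}n$ are known only for special classes, most notably for two in which a perfect matching is guaranteed to exist.

The first class consists of regular bipartite multigraphs. Euler partitions~\cite{Gabow} give linear time when the degree is a power of two, Cole, Ost and Schirra~\cite{COS} achieve this for all degrees, and Goel, Kapralov and Khanna~\cite{GKK} need only $\Oh(n\log n)$ expected time. The second consists of bridgeless cubic multigraphs, which have perfect matchings by Petersen's theorem~\cite{Petersen}. Biedl, Bose, Demaine and Lubiw~\cite{BBDL} found one in $\Oh(n\log^4n)$ time, Diks and Sta\'nczyk~\cite{DS} in $\Oh(n\log^2n)$ time, and Gawrychowski and Wasylkiewicz~\cite{GW} in $\Oh(n\log n)$ time.

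Both existence theorems are cases of a single one. Following Seymour~\cite{Seymour}, an \emph{$r$-graph} is an $r$-regular multigraph in which at least $r$ edges leave every vertex set of odd size. Examples are all $r$-regular bipartite multigraphs and all $(r-1)$-edge-connected $r$-regular multigraphs of even order. Every $r$-graph has a perfect matching, by Edmonds' description of the matching polytope~\cite{Edmonds}. To our knowledge, nothing faster than a general matching algorithm was known even for $4$-edge-connected $4$-regular graphs. Regular non-bipartite graphs have recently been studied by Dani, Hayes and Pettie~\cite{DHP}, but some condition on cuts is essential here, since maximum matching in arbitrary graphs reduces to the cubic case in linear time~\cite{Biedl}.

\subparagraph*{Our contribution.}
Let $E(U)$ denote the edges with both ends in $U$. Call a multigraph \emph{$r$-admissible} if its degrees are at most $r$ and $|E(U)|\le r(|U|-1)/2$ for every set $U$ of odd size. Equivalently, putting $1/r$ on every edge gives a point of the matching polytope. Every point of that polytope with coordinates in $\frac1r\mathbb Z$ arises in this way, by taking parallel edges.

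\begin{theorem}\label{thm:main}
Given an $r$-admissible multigraph with $n$ vertices and $m$ edges, a matching with at least $m/r$ edges can be found deterministically in $2^{\Oh(r^2\log r)}\,n\log^2n$ time. If $r$ is a power of two, the time is $2^{\Oh(r^2\log r)}\,n\log n$. In particular, a perfect matching of an $r$-graph can be found within these bounds.
\end{theorem}

The last statement holds because an $r$-graph is $r$-admissible and has $m=rn/2$. The dependence on $r$ is enormous, so the theorem is meant for fixed $r$. For $r=3$ it does not improve on~\cite{GW}.

We walk along an Euler tour, alternately doubling and deleting edges. When the next move would violate an odd-set constraint, that constraint is tight, and we split the graph along it. The key observation is that the tour remains usable on both sides of the split, in its original order. The edges that will change in any period of time are therefore known in advance, and tight constraints can be found offline.

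Several ingredients come from earlier work. Padding the degree to a power of two with a matching is due to Alon~\cite{Alon}. Splitting along tight odd sets is classical~\cite{Schrijver}, and Anari and Vazirani~\cite{AV} combined it with moves along even walks in a parallel algorithm. Divide and conquer over time with compressed graphs goes back to Eppstein~\cite{Eppstein}, and was developed for small cuts in~\cite{PSS,Chalermsook}. Our compression must also preserve parities and survive splits. We build it from Korhonen's lean tree decompositions~\cite{Korhonen} and the idea of mimicking networks~\cite{HKNR}.

\subparagraph*{Applications.}
The classical factor theorems for regular graphs of B\"abler~\cite{Baebler} and Gallai~\cite{Gallai} also get near-linear time algorithms. For example, the following covers $2$-factors of all bridgeless regular multigraphs of fixed degree at least three.

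\begin{corollary}
Fix $1\le k<r$. Let $G$ be a loopless $r$-regular multigraph in which every odd set is left by at least $r/k$ edges if $k$ is odd, and by at least $r/(r-k)$ edges if $r-k$ is odd. Then a $k$-factor of $G$ can be found in $\Oh(n\log^2n)$ time.
\end{corollary}
\begin{proof}
Let $\delta(U)$ be the set of edges leaving $U$. The convex hull of the $k$-factors is given by $0\le x\le1$, the degree equations, and $x(\delta(U)\setminus F)+|F|-x(F)\ge1$ for all $F\subseteq\delta(U)$ with $k|U|+|F|$ odd~\cite[Chapter 33]{Schrijver}. Take $x\equiv k/r$. The last inequality is clear unless $F=\emptyset$ or $F=\delta(U)$. As $|\delta(U)|\equiv r|U|\pmod 2$, these two cases are our two assumptions.

Now apply Tutte's construction: replace every vertex by $r$ ports, one for each incident edge, completely joined to $r-k$ new vertices. Perfect matchings of the new graph project onto $k$-factors. Lifting a random $k$-factor with marginals $k/r$ uniformly at random uses each new edge with probability $1/r$. Hence taking $k$ copies of each old edge gives an $r$-graph, and Theorem~\ref{thm:main} applies.
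\end{proof}

In arbitrary graphs, Theorem~\ref{thm:main} lets us augment along overlapping paths.

\begin{corollary}
Fix $c$. Given a matching $M$ in any graph and $p$ augmenting paths such that each vertex is on at most $c$ of them, a matching with at least $|M|+p/\lceil3c/2\rceil$ edges can be found in $\Oh(n\log^2n)$ time.
\end{corollary}
\begin{proof}
Let $r=\lceil3c/2\rceil$. Take $r$ copies of $M$. For each path, remove one copy of its matched edges and add one copy of its other edges. The result has $r|M|+p$ edges and degrees at most $r$. Let $U$ be an odd set with $2j+1$ vertices not matched inside $U$. If $j=0$, no path increases $|E(U)|$. Otherwise, a path increases it by at most half the number of these vertices that it contains, so the total increase is at most $c(2j+1)/2\le rj$. Thus the multigraph is $r$-admissible.
\end{proof}

\section{Preliminaries}

All graphs may have parallel edges, and input graphs have no loops. In auxiliary graphs an edge is either \emph{single} or \emph{double}. A double edge counts twice in degrees, in cuts and in $|E(U)|$. The \emph{size} of a graph is its number of vertices plus its number of edges. We write $d(U)$ for the number of edges leaving $U$, and use the standard inequalities
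\begin{equation}\label{eq:sub}
d(U)+d(B)\ge d(U\cap B)+d(U\cup B),\qquad d(U)+d(B)\ge d(U\setminus B)+d(B\setminus U).
\end{equation}
When a graph comes with a vertex set $T$ of even size, we call $U$ and its cut \emph{odd} if $|U\cap T|$ is odd, and \emph{even} otherwise. After a contraction, a vertex belongs to $T$ if it represents an odd set.

Edmonds' theorem~\cite{Edmonds} states that $x\ge0$ is a convex combination of matchings if and only if it sums to at most $1$ at every vertex and $x(E(U))\le(|U|-1)/2$ for every $U$ of odd size. We work on the word RAM, where one augmenting path can be found in linear time~\cite{GT}.

\begin{lemma}\label{lem:expose}
Let $C$ be an $r$-admissible graph with an odd number $q$ of vertices and $r(q-1)/2$ edges, and let $a$ have degree less than $r$. Any matching of $C$ can be turned in $\Oh(rq)$ time into a matching of the same size that does not cover $a$.
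\end{lemma}
\begin{proof}
Write the vector with all entries $1/r$ as a convex combination of matchings. Each of them has $(q-1)/2$ edges, and one misses $a$, so $C-a$ has a perfect matching. If the given matching covers $a$, remove the edge at $a$ and augment once in $C-a$.
\end{proof}

\section{Lean tree decompositions}

The \emph{adhesion} of an edge of a tree decomposition is the intersection of its two bags. A tree decomposition is \emph{$k$-lean} if all adhesions have fewer than $k$ vertices and the following holds. For any nodes $t_1,t_2$, possibly equal, and any subsets $X_1,X_2$ of their respective bags with $|X_1|=|X_2|\le k$, either there are $|X_1|$ vertex-disjoint paths from $X_1$ to $X_2$, or some adhesion on the path from $t_1$ to $t_2$ has fewer than $|X_1|$ vertices.

\begin{theorem}[Korhonen~\cite{Korhonen}]
A $k$-lean tree decomposition of a graph can be computed deterministically in time $k^{\Oh(k^2)}$ times the size of the graph.
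\end{theorem}

We need a version for edge cuts. Suppose that every vertex of a graph $K$ is assigned a node of a tree $\mathcal T$, called its \emph{home}. Every edge of $\mathcal T$ then defines a cut of $K$, which we call a \emph{tree cut}. An edge of $K$ \emph{visits} all nodes on the path between the homes of its ends, including these homes.

\begin{lemma}\label{lem:tree}
In time $k^{\Oh(k^2)}$ times the size of $K$, we can compute $\mathcal T$ and the homes so that:
\begin{enumerate}
\item[(a)] every tree cut has fewer than $k$ edges;
\item[(b)] two vertices separated by a cut with $j<k$ edges are separated by a tree cut with at most $j$ edges;
\item[(c)] for every node $t$ and every cut with fewer than $k$ edges, one side of the cut contains no vertex with home $t$ and is incident to fewer than $k$ edges that visit $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a graph $L$ with a clique of $k$ copies of each vertex of $K$. For each edge of $K$ add a vertex (two for a double edge) adjacent to all copies of its ends. Compute a $k$-lean tree decomposition of $L$. The copies of $v$ lie together in some bag. This bag is unique, since adhesions have fewer than $k$ vertices, and we make it the home of $v$. An edge forms a clique with the copies of either end, so it belongs to the bags of all nodes that it visits. This gives (a).

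A cut of $K$ with $j<k$ edges gives a separation of $L$ of order $j$. Each side of the separation consists of the copies of the vertices on that side of the cut, and of the edges incident to them. Leanness applied to $j+1$ copies of each of the two vertices gives (b). Leanness with $t_1=t_2=t$ shows that one side of the separation contains fewer than $k$ vertices of the bag of $t$, which gives (c).
\end{proof}

The next lemma is the argument of Padberg and Rao~\cite{PR} applied to this tree.

\begin{lemma}\label{lem:oddcut}
Within the same time bound, we can find a smallest odd cut of $K$, or report that all odd cuts have at least $k$ edges.
\end{lemma}
\begin{proof}
Suppose that some odd cut has $j<k$ edges. Delete the edges of $\mathcal T$ whose cuts have at most $j$ edges, and group the vertices of $K$ by the component containing their home. By (b), the odd cut is a union of groups, so some group is odd. The complement of this group is a disjoint union of sides of deleted tree cuts, so one of these cuts is odd. Hence it suffices to inspect the tree cuts.
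\end{proof}

\section{Outline of previous algorithms}

\subsection{$\Oh(m)$ and $\Oh(m\log m)$ time algorithms for regular bipartite graphs}

Let $G$ be bipartite and regular of even degree. Keeping every second edge of an Euler tour halves all degrees~\cite{Gabow}. If the degree is a power of two, repeating this leaves a perfect matching. For other degrees, Alon~\cite{Alon} pads the graph with copies of a fake perfect matching, and always keeps the half with fewer fake edges.

In general graphs, the half that we keep can violate the odd-set constraints. For instance, halving a $4$-graph may produce a $2$-factor with an odd cycle, and then no perfect matching is left.

\subsection{$\Oh(n\log n)$ time algorithm for bridgeless cubic graphs}

The algorithms of~\cite{BBDL,DS,GW} follow Frink's proof~\cite{Frink}. They remove two adjacent vertices and join their neighbours by two new edges, in a way that creates no bridge. Reverting this is easy if at most one new edge is matched. Biedl et al.\ ensure this by carrying along one edge that must stay unmatched. Gawrychowski and Wasylkiewicz certify the absence of bridges with a spanning tree stored in a link-cut tree.

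Both ideas are specific to $r=3$. For larger $r$ the reduction creates $r-1$ new edges, so one forbidden edge is not enough, and the cuts to be avoided are no longer bridges. We keep the idea of a travelling edge that is never matched, but move it along an Euler tour.

\section{Outline of our algorithm}

We first solve the problem for a connected $R$-admissible graph $G$, where $R\ge2$ is a power of two. If $G$ is $R$-regular, then $n$ is even and $m/R$ is an integer. In this case we delete one edge, which does not change $\lceil m/R\rceil$.

Add a \emph{root} $s$, and join it to every vertex $v$ by $R-\deg(v)$ \emph{root edges}. The other edges are \emph{ordinary}. We call the result the \emph{working graph}. It is connected and has even degrees. Fix an Euler tour starting at $s$, direct the edges along it, and give them \emph{positions} $1,\dots,N$, where $N\le Rn$. Initially all edges are single. A set $U\not\ni s$ is odd if $|U|$ is odd; the root belongs to $T$ whenever this is needed to make $|T|$ even.

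\begin{invariant}\label{inv:cut}
Every vertex other than $s$ has degree $R$, and $d(U)\ge R$ for every odd set $U$.
\end{invariant}

For $U\not\ni s$ we have $d(U)=R|U|-2|E(U)|$. So $d$ takes only even values, and Invariant~\ref{inv:cut} says that the ordinary edges form an $R$-admissible graph. An odd set $U\not\ni s$ with $d(U)=R$ is \emph{tight}. Connectivity of subsets of the working graph always refers to ordinary edges.

For the analysis, the vertices other than $s$ are partitioned into \emph{pieces}. Initially there is only one, the \emph{main} piece.

\begin{invariant}\label{inv:walk}
No ordinary edge joins two pieces, and every piece other than the main one is tight. The single edges incident to a piece have distinct positions, and in the order of positions they form a directed walk from $s$ to $s$.
\end{invariant}

The visits to $s$ cut these walks into \emph{trails}. Each trail starts and ends with a root edge and has only ordinary edges in between. We use two operations.

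\begin{description}
\item[Step.] Let a trail start with the edges $sv$, $vw$, $wu$, where $vw$ is ordinary and possibly $u=s$. Delete $sv$ and $wu$, and make $vw$ double. If $u\ne s$, add a single root edge $su$ with the position of $wu$.
\item[Split.] Let $B$ be a connected tight set. Add a new vertex $b$. Replace every edge $aa'$ with $a\in B$, $a'\notin B$ by two \emph{copies}, $as$ and $ba'$, which inherit its multiplicity, direction and position. If $aa'$ is ordinary, we regard $ba'$ as the same edge. The piece $P\supseteq B$ becomes $(P\setminus B)\cup\{b\}$, and $B$ becomes a new piece.
\end{description}

To \emph{attempt} a trail means to perform the step on it if this preserves Invariant~\ref{inv:cut}, and otherwise to split along a connected tight set $B$ with $v,w\in B$ and $u\notin B$.

\begin{algorithm}
\caption{$\textsc{Round}(G,R)$}
\begin{algorithmic}
\If{$R=1$} \Return $E(G)$ \EndIf
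\State Build the working graph and its Euler tour
\For{$i=1$ to $N$} \Comment{first pass}
  \If{the ordinary edge at position $i$ exists and is the third edge of a trail}
    \State Attempt this trail
  \EndIf
\EndFor
\For{$i=1$ to $N$} \Comment{second pass}
  \If{the ordinary edge at position $i$ exists and is single}
    \State Attempt its trail
  \EndIf
\EndFor
\State $G'\gets$ the graph with one edge for each double ordinary edge
\State $M\gets$ the union of $\textsc{Round}(C,R/2)$ over the components $C$ of $G'$ that have an edge
\State Revert all steps and splits in reverse order, updating $M$
\State \Return $M$
\end{algorithmic}
\end{algorithm}

\section{Details}

Sections~\ref{sec:ops} and~\ref{sec:revert} show that the algorithm returns at least $m/R$ edges. Sections~\ref{sec:compress} and~\ref{sec:find} implement the attempts. Section~\ref{sec:time} bounds the running time and handles general $r$.

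\subsection{Steps and splits}\label{sec:ops}

\begin{lemma}\label{lem:attempt}
Every attempt is well defined and maintains both invariants.
\end{lemma}
\begin{proof}
A step preserves the degrees of all vertices other than $s$. For $U\not\ni s$, it decreases $d(U)$ exactly when $v,w\in U$ and $u\notin U$, and then by $2$. Suppose that after the step an odd set $U\not\ni s$ would have $d(U)<R$. The function $d$ is additive over the components of $U$, so some odd component $B$ has $d(B)<R$. Before the step, $B$ was connected, and it was tight because $d$ is even. Also $v,w\in B$ and $u\notin B$. Hence the attempt is well defined.

Suppose that the step is performed, in a piece $P$. If $u\neq s$, then $|E(P)|$ does not change. If $u=s$, it increases, so by Invariant~\ref{inv:cut} the piece was not tight. The walk of $P$ loses three consecutive edges, which are replaced by $su$ if $u\ne s$. Thus Invariant~\ref{inv:walk} is maintained.

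After a split, $b$ has degree $d(B)=R$, and no edge joins $B$ to a vertex outside $B\cup\{s\}$. For an odd set $U\not\ni s$ we therefore have $d(U)=d(U\cap B)+d(U\setminus B)$, and one of these two sets is odd. The value $d(U\cap B)$ is as before the split. The set $U\setminus B$, with $b$ replaced by $B$ if it is present, is a set of the old graph with the same parity and the same value of $d$. This proves Invariant~\ref{inv:cut}, and also that the changed piece is tight if it was tight before. Its walk is the old walk with $B$ contracted to $b$. The walk of $B$ is the old walk with everything outside $B$ contracted to $s$.
\end{proof}

We will use that every trail created by a split consists of edges of one old trail, or of their copies, in their old order.

\begin{lemma}\label{lem:passes}
After iteration $i$ of the first pass, every trail has at most one ordinary edge with position at most $i$. After the second pass, the main piece has no single ordinary edge, and every other piece has at most $R/2$.
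\end{lemma}
\begin{proof}
A split cannot spoil the first statement. In iteration $i$, only the trail of the ordinary edge at position $i$ can have two such edges. They are then its second and third edges $vw$ and $wu$, and the trail is attempted. A step removes both from the trail, and a split puts them into different pieces.

Hence, during the second pass, every trail has at most one ordinary edge. Attempting the trail either makes this edge double or puts it into a new piece, from which it never returns to the main piece. A piece other than the main one is tight, so it has $R$ root edges and at most $R/2$ trails.
\end{proof}

\begin{lemma}\label{lem:size}
The graph $G'$ is $R/2$-admissible. If every recursive call returns at least $|E(C)|/(R/2)$ edges, then $|M|\ge m/R$ before reverting.
\end{lemma}
\begin{proof}
The first claim follows from Invariant~\ref{inv:cut}. No operation decreases the number of ordinary edges, with double edges counted twice. So at the end $\sum_P|E(P)|\ge m$, where the sum is over the pieces. It suffices to show that $M$ has at least $|E(P)|/R$ edges in each piece $P$.

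For the main piece, $G'$ has exactly $|E(P)|/2$ edges in $P$, and we are done. For any other piece, $|E(P)|/R=(|P|-1)/2$ is an integer. By Lemma~\ref{lem:passes}, $G'$ has at least $(|E(P)|-R/2)/2$ edges in $P$. So $M$ has at least $|E(P)|/R-1/2$ edges there, and the claim follows by integrality.
\end{proof}

\subsection{Reverting the operations}\label{sec:revert}

\begin{lemma}\label{lem:revert}
Any matching of ordinary edges in the final working graph can be turned into a matching of $G$ of the same size in $\Oh(R^2n\log(Rn))$ time.
\end{lemma}
\begin{proof}
Reverting a step removes no ordinary edge, so $M$ can stay unchanged. Consider the working graph just after a split along $B$. If $b$ is not covered by $M$, we simply revert the split. Otherwise, let $a\in B$ be the old end of the matched edge at $b$. It suffices to uncover either $a$ or $b$ without decreasing $|M|$.

The set $B$ is a tight component and $a$ has a root edge, so Lemma~\ref{lem:expose} can uncover $a$. The vertex $b$ also has a root edge, namely a copy of the first edge of the attempted trail. So Lemma~\ref{lem:expose} can uncover $b$ if its component $C$ is tight. We explore $B$ and $C$ in parallel. If $C$ is exhausted first and is tight, we uncover $b$. Otherwise we uncover $a$.

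There are at most $2N$ splits. A split of the main piece costs $\Oh(R|B|)$ and shrinks that piece by $|B|-1$ vertices, so these splits cost $\Oh(R(n+N))$ in total. Now let another piece $P$ be split into $B$ and $P'$. As $P'$ is tight, one of its components is tight and the others have $d=0$. Since $d(C)>0$, the tight one is $C$. The cost is thus $\Oh(R\min(|B|,|P'|))$. We have $|P|-1=(|B|-1)+(|P'|-1)$, and the pieces split directly off the main piece have $\sum(|B|-1)\le n$. Charging the smaller side gives a total of $\Oh(R(n\log n+N))$.
\end{proof}

By induction on $R$, Lemmas~\ref{lem:size} and~\ref{lem:revert} show that \textsc{Round} is correct.

\subsection{Compression}\label{sec:compress}

\begin{lemma}\label{lem:compress}
Let $K$ be a graph with a set $T$ of even size and a nonempty set $X$ of \emph{terminals}. Assume that $d(Y)\ge R$ for every odd set $Y$ disjoint from $X$. In time $R^{\Oh(R^2)}$ times the size of $K$, we can find a set $Z$ of $R^{\Oh(R)}|X|$ edges with the following property. For every odd $U$ with $d(U)<R$, there is an odd $U'$ such that $U'\cap X=U\cap X$, $d(U')\le d(U)$, and all edges leaving $U'$ are in $Z$.
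\end{lemma}
\begin{proof}
Components without terminals are even, so we ignore them. Suppose that $U$ or its complement induces a component $Y$ without terminals. Then $0<d(Y)\le d(U)<R$, so $Y$ is even, and moving it to the other side decreases $d(U)$. We may therefore assume that every component of either side contains a terminal.

Apply Lemma~\ref{lem:tree} with $k=R$. Let $\mathcal S$ be the smallest subtree of $\mathcal T$ containing the homes of the terminals. Call a node \emph{special} if it is such a home or has degree at least $3$ in $\mathcal S$. There are $\Oh(|X|)$ special nodes, and their degrees in $\mathcal S$ sum to $\Oh(|X|)$.

A \emph{branch} at a special node $t$ is the set of vertices whose homes lie in one component of $\mathcal T-t$. By (a), fewer than $R$ edges leave it. Two branches at $t$ are adjacent if an edge joins them. A branch is \emph{near} if, under this adjacency, it is at distance less than $R$ from a branch at $t$ that contains a terminal. There are $\Oh(R^R|X|)$ near branches altogether, and breadth-first search finds them. Let $Z_0$ be the set of edges leaving near branches.

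A \emph{region} is the set of vertices whose homes lie in one component of $\mathcal T$ minus the special nodes. Such a component is adjacent to one or two special nodes, so a region is left by fewer than $2R$ edges. It contains no terminal. In the case of one special node, the region is a branch, and we \emph{mark} it if it is near. We also mark all $\Oh(|X|)$ regions with two special nodes.

We claim that every edge $e$ leaving $U$ is in $Z_0$ or has both ends in one marked region. For a special node $t$, let $U_t$ be the side of the cut given by (c). Every vertex of $U_t$ is joined to a terminal by a path inside $U_t$. This path avoids the vertices with home $t$, and it changes branch fewer than $R$ times, since each change uses an edge that visits $t$. Hence every vertex of $U_t$ lies in a near branch at $t$. In particular, one end of $e$ does. If $e$ visits a special node $t$, it leaves that branch, so $e\in Z_0$. Otherwise both ends of $e$ are in one region. This region either has two special nodes or is a near branch. The claim follows.

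For a marked region $W$, let $\partial W\subseteq W$ be the set of ends of the edges leaving $W$. For each $S\subseteq\partial W$ and each parity, consider the sets $Y\subseteq W$ of this parity with $Y\cap\partial W=S$. If some of them cut fewer than $R$ edges of $K[W]$, choose one that cuts the fewest, and record these edges. Let $Z$ consist of $Z_0$ and all recorded edges, so that $|Z|=R^{\Oh(R)}|X|$. We obtain $U'$ by replacing $U\cap W$, for every marked $W$, with the chosen set of the same parity and the same intersection with $\partial W$. This does not affect any edge outside $K[W]$, so $U'$ is as required.

It remains to compute $Y$. In $K[W]$, identify $S$ with a new vertex $\sigma$ and $\partial W\setminus S$ with a new vertex $\tau$. Choose whether $\sigma$ and $\tau$ belong to $T$ so that $|T|$ is even and a cut separating them is odd exactly when $Y$ has the desired parity. An odd cut that does not separate them has a side which is an odd subset of $W\setminus\partial W$, so it has at least $R$ edges. Therefore Lemma~\ref{lem:oddcut} finds $Y$. The regions are disjoint and each needs $2^{\Oh(R)}$ such calls, which gives the running time.
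\end{proof}

\subsection{Finding tight sets}\label{sec:find}

Fix one of the two passes, and let $I$ be an interval of its iterations. At the start of $I$ we declare some edges \emph{active}. In the first pass, these are the single ordinary edges with positions in $I$ and all edges that precede them on their trails. In the second pass, they are all edges of the trails that contain an ordinary edge with position in $I$. By Lemma~\ref{lem:passes}, there are at most $3|I|$ active edges. Later copies of active edges are active as well, and so are the root edges created by steps.

Splits preserve the order of edges on trails, so the edges described above remain active throughout $I$. Hence every step attempted during $I$ involves only active edges, and edges that are active for a subinterval are active for $I$.

Let $K$ be a contraction of the working graph at the start of $I$ that retains the set $A$ of active edges, possibly as loops. We call its vertex containing $s$ the root. Let $X$ consist of the root and the ends of the edges of $A$. By Invariant~\ref{inv:cut}, Lemma~\ref{lem:compress} applies to $K-A$ and $X$, and returns a set $Z$. The \emph{classes} are the components of $K-A-Z$, except that components incident to no edge of $A\cup Z$ are merged into the class of the root. These merged components contain no other terminals and are even. Contracting the classes and discarding inactive loops gives a graph $H$ of size $R^{\Oh(R)}|I|$, the \emph{compression} of $K$ for $I$.

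During $I$, we apply each operation to both $K$ and $H$. We only split along sets that are unions of non-root vertices of $H$. The next lemma shows that $H$ never has to be recomputed because of a split.

\begin{lemma}\label{lem:faithful}
If a step attempted during $I$ would create an odd cut with fewer than $R$ edges in $K$, then it would also create one in $H$.
\end{lemma}
\begin{proof}
Let $K_0$ be the graph $K$ at the start of $I$. The splits performed during $I$ divide the non-root vertices of $K$ into \emph{local pieces}. We first show that each local piece $Q$, together with the root, can be described as follows. Add some edges between terminals to $K_0-A$, obtaining a graph $K_Q$. Then contract some disjoint sets, called \emph{blobs}. Each blob $B$ is odd, is a union of classes, and has $d(B)\le R$ in $K_Q$.

Initially there are no blobs. A step only changes active edges, whose ends can be traced back to terminals. It preserves the degrees of non-root vertices and does not increase the number of edges between $Q$ and the root. So the description remains valid after a step, including the step being attempted. A split along $S$ creates one local piece in which $S$ becomes a blob, and another in which the complement of $S$ does. A new blob absorbs the old blobs inside it.

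Next we show by induction that every blob $B$ satisfies
\begin{equation}\label{eq:blob}
d(B\setminus Y)\ge d(B)\qquad\text{for every even }Y\subseteq B\setminus X.
\end{equation}
The difference of the two sides does not depend on edges between terminals. It is therefore enough to verify~\eqref{eq:blob} when $B$ is created. We use the following claim.

\medskip\noindent\emph{Claim.} Assume~\eqref{eq:blob} for all blobs of $Q$. Let $W$ be an odd set in $K_Q$ such that the terminals of each blob lie on one side of its cut. Then there is an odd $W^*$ with $d(W^*)\le d(W)$ such that each blob lies entirely on one side. If $W$ is a union of classes, then so is $W^*$.

\medskip
To prove the claim, treat the blobs one at a time. For a blob $B$, complement $W$ if necessary so that $Y=W\cap B$ contains no terminal. If $Y$ is even, then $W\setminus B$ is odd, and by~\eqref{eq:sub} and~\eqref{eq:blob},
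\[
d(W\setminus B)\le d(W)+d(B)-d(B\setminus Y)\le d(W).
\]
If $Y$ is odd, then $W\cup B$ is odd. As $Y$ has no terminal, its cut is the same as in $K_0$. Hence $d(Y)\ge R\ge d(B)$, and
\[
d(W\cup B)\le d(W)+d(B)-d(Y)\le d(W).
\]
We replace $W$ by $W\setminus B$ or $W\cup B$, respectively. Only vertices of $B$ change sides, so other blobs are unaffected. This proves the claim.

Now let $B$ be a blob created by splitting $Q$, and let $Y\subseteq B\setminus X$ be even. The claim applies to $W=B\setminus Y$ and the old blobs. It yields an odd cut of the current graph $K$, which has at least $R$ edges by Invariant~\ref{inv:cut}. Thus $d(B\setminus Y)\ge R=d(B)$, proving~\eqref{eq:blob}.

Finally, suppose that the attempted step creates an odd set $U$ avoiding the root with $d(U)<R$. Since $d$ is additive over local pieces, we may assume that $U$ lies in one local piece $Q$. View $U$ as a set in $K_Q$ after the step. Its cut in $K_0-A$ has fewer than $R$ edges, so Lemma~\ref{lem:compress} provides a set $U'$, which we may take to be a union of classes. The sets $U$ and $U'$ contain the same terminals, so they cut the same added edges, and $d(U')\le d(U)$ in $K_Q$. For the same reason, the claim applies to $U'$. It gives an odd cut with fewer than $R$ edges that divides no class and no blob. This is a cut of $H$.
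\end{proof}

We execute a pass by recursion on intervals, starting with the working graph and $I=\{1,\dots,N\}$. Given $I$ and a graph $K$, we compute the compression $H$ of $K$ for $I$. If $|I|>1$, we recurse on the first half of $I$ with $H$, and then on the second half with the updated $H$. Every operation is applied to all graphs on the recursion stack.

If $|I|=1$ and a trail is to be attempted, we tentatively perform the step in $H$ and run Lemma~\ref{lem:oddcut} with $k=R$. By Lemma~\ref{lem:faithful}, applied to each consecutive pair of graphs on the stack, we find an odd cut with fewer than $R$ edges exactly when the step would violate Invariant~\ref{inv:cut}. In that case we take the side avoiding the root, choose an odd connected component $B$ of it, and undo the step. Each non-root vertex of $H$ represents a connected set of the working graph, because it was formed by contracting ordinary edges that stay unchanged during its interval. As in Lemma~\ref{lem:attempt}, $B$ is therefore a connected tight set with $v,w\in B$ and $u\notin B$. It is a union of non-root vertices in every graph on the stack, as Lemma~\ref{lem:faithful} requires.

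\subsection{Complexity analysis}\label{sec:time}

We keep the walk of every piece in a doubly linked list. A split is specified by the at most $R$ edges leaving $B$, together with their ends in $B$, so the vertices of $B$ are never listed. Sorted by position, the single edges among them alternately enter and leave $B$. This tells us how to cut and splice the list. Thus each operation takes $\Oh(R\log R)$ time per graph on the stack, and the active edges of an interval $I$ can be listed in $\Oh(|I|)$ time.

The compression for $I$ initially has size $R^{\Oh(R)}|I|$, and each of the at most $|I|$ splits adds $\Oh(R)$ to it. By Lemma~\ref{lem:compress}, compressing it for the two halves of $I$ takes $R^{\Oh(R^2)}|I|$ time. Each leaf of the recursion takes $R^{\Oh(R^2)}$ time. A pass therefore takes $R^{\Oh(R^2)}n\log n$ time, and this also covers Lemma~\ref{lem:revert}.

No operation increases the number of distinct ordinary edges, so $G'$ has at most $m$ edges. The recursion of \textsc{Round} has depth $\log R$, and the graphs at each depth have $\Oh(m)=\Oh(Rn)$ vertices in total. Applying \textsc{Round} to each component of the input proves Theorem~\ref{thm:main} when $r$ is a power of two.

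For any other $r$, let $R$ be the power of two with $r<R<2r$, and start with $M=\emptyset$. Adding $R-r$ copies of $M$ to $G$ gives an $R$-admissible graph, because $M$ is $1$-admissible. In it we find a matching $M'$ with $|M'|\ge(m+(R-r)|M|)/R$. This is also a matching of $G$, and while $|M|<m/r$,
\[
\frac mr-|M'|\le\frac{R-r}{R}\Bigl(\frac mr-|M|\Bigr)<\frac12\Bigl(\frac mr-|M|\Bigr).
\]
We replace $M$ by $M'$ and repeat. The gap $m/r-|M|$ is a multiple of $1/r$, so it is at most zero after $\Oh(\log m)$ repetitions. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

For every fixed $r$, perfect matchings in $r$-graphs can be found in deterministic near-linear time. The same holds for rounding any point of the matching polytope with denominator $r$.

The exponential dependence on $r$ comes only from detecting small odd cuts. It remains open whether $m\log^{\Oh(1)}n$ time is possible for unbounded $r$, as it is for bipartite graphs, and whether linear time is possible for every fixed $r$. Our rounding preserves size but ignores edge costs, so finding a perfect matching of cost at most $1/r$ times the total cost within the same time is another natural goal.

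\end{document}
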